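\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Lp}{\mathcal L_{s,p}}
\newcommand{\Nl}{\mathcal N}
\newcommand{\Cy}{\mathcal C}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Tc}{\mathcal T}
\newcommand{\pv}{\operatorname{P.V.}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,d}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle#1\rangle}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{Gradient estimates for the fractional Trudinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

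\begin{abstract}
We prove interior gradient estimates for the equation
$\partial_t(|u|^{p-2}u)+\Lp u=0$ for all $p>1$ and $0<s<1$ with $sp>p-2$.
Every globally nonnegative solution has a H\"older continuous spatial
gradient, also across its zero set. It satisfies $|\nabla u|\le Cu/R$ on
interior cylinders of radius $R$, with $C$ depending only on $N,s,p$.
This bound is false for the local Trudinger equation. It rests on a Harnack
inequality without waiting time, which we prove for all $s$ and $p$.
The range $sp>p-2$ is optimal. For sign-changing solutions the gradient is
H\"older continuous off the zero set, but Lipschitz continuity can fail on
that set when $p>2$ and $sp<p-1$.
\end{abstract}

\maketitle

\section{Introduction and main results}

Fix $N\ge1$, $1<p<\infty$, $0<s<1$, an open set $\Omega\subset\R^N$, and
$I=(0,T)$. With $J_p(a)=|a|^{p-2}a$ and
\[
 \Lp u(x,t)=2\pv\int_{\R^N}\frac{J_p(u(x,t)-u(y,t))}{|x-y|^{N+sp}}\dd y,
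\]
the fractional Trudinger equation reads
\begin{equation}\label{eq:main}
 \partial_tJ_p(u)+\Lp u=0\quad\text{in }Q=\Omega\times I.
\end{equation}

\subsection{Main results}

Let $\varpi(y)=(1+|y|^{N+sp})^{-1}$ and $X=L^{p-1}(\R^N,\varpi\dd y)$.
We work in the class of Xue and Zhang \cite{XZ}. A \emph{solution} is a function
\[
 u\in C(Q)\cap C_\loc(I;X)\cap L^p_\loc(I;W^{s,p}_\loc(\Omega))
\]
that satisfies \eqref{eq:main} in the weak sense. It is \emph{globally
nonnegative} if $u(\cdot,t)\ge0$ almost everywhere in $\R^N$ for each $t\in I$.
For $z_0=(x_0,t_0)$ put
\[
 \Cy_R(z_0)=\overline{B_R(x_0)}\times[t_0-R^{sp},t_0],\qquad
 \Theta_R(t)=R^{sp}\int_{\R^N}\frac{|u(y,t)|^{p-1}}{R^{N+sp}+|y-x_0|^{N+sp}}\dd y .
\]

\begin{theorem}\label{thm:main}
Let $sp>p-2$. There are $C$ and $\alpha\in(0,1)$, depending only on $N,s,p$,
with the following property. If $u$ is a globally nonnegative solution, then
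$\nabla u$ exists everywhere in $Q$. Whenever $\Cy_{2R}(z_0)\subset Q$,
\begin{equation}\label{eq:log}
 |\nabla u|\le\frac CR\,u\quad\text{in }\Cy_R(z_0),
\end{equation}
and for $(x,t),(y,\tau)\in\Cy_R(z_0)$,
\begin{equation}\label{eq:holder}
 |\nabla u(x,t)-\nabla u(y,\tau)|\le\frac{C\mathcal M}{R}
 \Bigl(\frac{|x-y|}{R}+\frac{|t-\tau|}{R^{sp}}\Bigr)^\alpha,
\end{equation}
where $\mathcal M^{p-1}$ is the maximum of $\Theta_R$ on $[t_0-(2R)^{sp},t_0]$.
\end{theorem}

The condition $sp>p-2$ is automatic for $1<p\le2$. The constant in
\eqref{eq:log} does not depend on an upper or lower bound for $u$, or on its
tail. The starting point is a two-sided estimate, valid for all parameters.

\begin{theorem}\label{thm:harnack}
Let $u$ be a globally nonnegative solution and $\Cy_{2R}(z_0)\subset Q$.
For $(x,t)\in\Cy_R(z_0)$,
\begin{equation}\label{eq:twosided}
 C^{-1}u(x,t)^{p-1}\le\frac1{R^{sp}}\int_{t_0-(2R)^{sp}}^t\Theta_R(\tau)\dd\tau
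 \le Cu(x,t)^{p-1},
\end{equation}
with $C=C(N,s,p)$. In particular, $u(x,t)\le Cu(y,\tau)$ for all points
$(x,t)$, $(y,\tau)$ of $\Cy_R(z_0)$ with $t\le\tau$.
\end{theorem}

Both \eqref{eq:log} and the case $t=\tau$ of this Harnack inequality are
nonlocal effects. They fail for $\partial_tu^{p-1}=\Delta_pu$, as the solutions
$e^{\lambda x_1+\lambda^pt}$ show.

\begin{corollary}\label{cor}
Let $sp>p-2$ and let $u$ be a globally nonnegative solution.
\begin{enumerate}
\item[(i)] If $\Omega=\R^N$, then $|\nabla u|\le Ct^{-1/(sp)}u$. Nonnegative
solutions in $\R^N\times(-\infty,T)$ are constant.
\item[(ii)] If $sp<p-1$ and $\Cy_{2R}(z_0)\subset Q$, then the Li--Yau
inequality $\partial_t\log u\ge-CR^{-sp}$ holds in $\Cy_R(z_0)\cap\{u>0\}$.
\end{enumerate}
\end{corollary}

Off the zero set, no sign condition is needed.

\begin{theorem}\label{thm:signed}
If $sp>p-2$, then the spatial gradient of every solution is locally H\"older
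continuous in $\{u\ne0\}\cap Q$, with an exponent depending only on $N,s,p$.
\end{theorem}

Neither the restriction on $s,p$ nor the sign condition in
Theorem~\ref{thm:main} can be dropped.

\begin{theorem}\label{thm:sharp}
Let $p>2$.
\begin{enumerate}
\item[(i)] If $sp<p-2$, then \eqref{eq:log} fails for every $C$. If $sp=p-2$,
then \eqref{eq:holder} fails for every $C$ and $\alpha$.
\item[(ii)] If $sp<p-1$, there is a bounded, spatially periodic, sign-changing
solution in $\R^N\times(0,\infty)$ that does not belong to
$L^\infty_\loc((0,\infty);C^{0,\gamma}(\R^N))$ for any
$\gamma>\max\{1,sp\}/(p-1)$. In particular, it is not locally Lipschitz in space.
\end{enumerate}
\end{theorem}

We leave open the optimal regularity at a change of sign when $p<2$, and when
$p>2$ and $sp\ge p-1$.

\subsection{Related results}

For the local Trudinger equation, Lindqvist, Parviainen, and Siltakoski
\cite{LPS} proved Lipschitz estimates that depend on a positive lower bound.
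B\"ogelein, Duzaar, Gianazza, Liao, and Scheven \cite{BDGLS} removed this
dependence and obtained gradient H\"older continuity for nonnegative solutions.
Theorem~\ref{thm:main} is the nonlocal counterpart of their result, with $u$ in
place of $\sup u$ in the gradient bound.

For \eqref{eq:main}, Adimurthi \cite{Adi} proved H\"older continuity with a small
exponent. Harnack estimates are due to Prasad \cite{Pr1} and to Ciani and
Nakamura \cite{CN}. Xue and Zhang \cite{XZ} identified weak and viscosity
solutions, and we rely on their theorem. We know of no earlier gradient estimate
for \eqref{eq:main} with $p\ne2$. In the linear theory, time-integrated tails as
in \eqref{eq:twosided} were used by Kassmann and Weidner \cite{KW}. For global
solutions of linear equations, Liao and Weidner \cite{LW} proved Harnack
inequalities without waiting time, and Weber and Zacher \cite{WZ} proved Li--Yau
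inequalities.

For the stationary fractional $p$-Laplacian, Lipschitz estimates go back to
Biswas and Topp \cite{BT}. Gradient H\"older continuity was proved by
Giovagnoli, Jesus, and Silvestre \cite{GJS1} for $2\le p<2/(1-s)$, and by Zhang
\cite{Zh} for $1<p<2$ and $sp>p-1$. For $u_t+\Lp u=0$, Lipschitz estimates
appear in \cite{JSU,Pr2}, and gradient H\"older estimates for $2<p<2/(1-s)$ in
\cite{GJS2}. We do not use these regularity results.

\subsection{Outline of the proof}

Theorem~\ref{thm:harnack} follows from two barriers whose amplitudes solve
ordinary differential equations, a device taken from Silvestre \cite{Sil}.
The function $v=\log u$ satisfies an equation invariant under the addition of
constants. We estimate $v(x,t)-v(y,t)$ by the Ishii--Lions method \cite{IL},
with the concavity cones of \cite{BCI,BT}. A large tail turns out to damp these
differences. This is why the tail is absent from \eqref{eq:log}.

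The linearized kernel degenerates for $p>2$ and has no upper bound for $p<2$.
We therefore localize by deforming the jumps at one of the two points, so that
the error falls on the explicit kernel $|h|^{-N-sp}$. This is similar in spirit
to Caffarelli's sup-convolutions of variable radius \cite{Caf}.

As in \cite{GJS1}, we then show that either the gradient bound improves or $v$
is close to a plane. Our proof of this alternative is different. Near a plane we
use a small perturbation argument, in the manner of \cite{Sav,Ser}. It gives
enough regularity for a Hopf lemma, and the Hopf lemma carries an almost maximal
slope from each scale to the next larger one.

Section~\ref{sec:prelim} contains preliminaries and Section~\ref{sec:harnack}
the Harnack inequality. Sections~\ref{sec:two} and~\ref{sec:lip} prove
\eqref{eq:log}. Sections~\ref{sec:flat} and~\ref{sec:decay} prove the H\"older
estimates, and Section~\ref{sec:sharp} gives the examples.

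\section{Preliminaries}\label{sec:prelim}

Set
\[
 \sigma=sp-p+2<2,\qquad \beta=\min\{1,p-1\},\qquad
 \nu=\sigma+\beta-1=\min\{\sigma,sp\}.
\]
Thus $sp>p-2$ means $\sigma>0$. We fix $\kappa>\max\{2,sp/(p-1)\}$ and write
$K(h)=\frac2{p-1}|h|^{-N-sp}$ and $\br x=(1+|x|^2)^{1/2}$. Constants depend on
$N,s,p$ and on the fixed parameters of the statement being proved.

\subsection{Viscosity inequalities}

A $C^{2,1}$ function $\phi$ is \emph{admissible} at $(x_0,t_0)$ if
$\nabla\phi(x_0,t_0)\ne0$, or if $\phi(x,t_0)=G(|x-x_0|^\kappa)$ with $G\in C^2$
and $G'(0)\ne0$. Contact at $(x_0,t_0)$ always refers to nearby points with
$t\le t_0$.

\begin{proposition}[{\cite[Theorem 1.1, Lemma 2.6, Corollary 6.5]{XZ}}]\label{prop:XZ}
Let $u$ be a solution.
\begin{enumerate}
\item[(a)] If $u(z_0)>0$ and an admissible $\phi$ touches $u$ from above at
$z_0$, then $\Lp u(z_0)$ exists in $(-\infty,\infty]$ and
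$\partial_tJ_p(\phi)(z_0)+\Lp u(z_0)\le0$. The reverse statement holds for
contact from below.
\item[(b)] If $u$ is globally nonnegative, there is $t_*\in[0,T]$ such that
$u(\cdot,t)=0$ in $X$ for $t\le t_*$, and $u>0$ in $\Omega\times(t_*,T)$.
\end{enumerate}
\end{proposition}

In \cite{XZ}, part (a) is stated with $u$ replaced by $\phi$ in a small ball.
The form above follows by letting the radius tend to zero, using
Lemma~\ref{lem:smooth} and monotone convergence.

\subsection{Smooth increments}

Let $\Pc(\lambda)$ be the set of functions $\Phi$ with $\Phi(0)=0$ and
\[
 \Phi'(d)=(p-1)|d|^{p-2}g(d),\qquad \Lambda^{-1}\le g\le\Lambda,\qquad
 |g(d)-1|\le\lambda|d|.
\]
The constant $\Lambda=\Lambda(N,s,p)$ is fixed in Section~\ref{sec:two}.
We have $J_p\in\Pc(0)$. For $\Phi\in\Pc(\lambda)$ and $a>a'$,
\begin{equation}\label{eq:Phi}
 \Phi(a)-\Phi(a')\asymp(a-a')(|a|+|a'|)^{p-2},\qquad
 |\Phi(a)-J_p(a)|\le\lambda|a|^p.
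\end{equation}

\begin{lemma}\label{lem:smooth}
Let $\Phi\in\Pc(\lambda)$.
\begin{enumerate}
\item[(a)] Let $\xi\ne0$ and $(\sigma-1)_+<\theta\le1$. Suppose that
$|a(h)+\xi\cdot h|\le A|h|^{1+\theta}$ in $B_\varrho$, where
$A\varrho^\theta\le C_0|\xi|$. Then
\[
 \int_{B_\varrho}|\Phi(a(h))-J_p(-\xi\cdot h)|K\dd h
 \le C\bigl(A|\xi|^{p-2}\varrho^{1+\theta-\sigma}+\lambda|\xi|^p\varrho^{2-\sigma}\bigr).
\]
\item[(b)] Let $\phi(x)=G(|x|^\kappa)$, where $G\in C^2$ and $G'\ne0$ on
$[0,\rho_1^\kappa]$, and let $\rho_0<\rho_1$. Then
$\pv\int_{B_\varrho}\Phi(\phi(x)-\phi(x+h))K\dd h$ is bounded uniformly for
$|x|\le\rho_0$ and $\varrho\le\rho_1-\rho_0$. For fixed $x$ it tends to zero
with $\varrho$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:Phi}, $|J_p(a)-J_p(-\xi\cdot h)|$ is at most
$CA|h|^{1+\theta}|\xi\cdot h|^{p-2}$ if $p<2$, and at most
$CA|h|^{1+\theta}(|\xi||h|)^{p-2}$ if $p\ge2$. Since $p-2>-1$, integration in
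polar coordinates gives (a).

For (b), apply (a) on $|h|\le|x|/2$ with $\theta=1$, $|\xi|\asymp|x|^{\kappa-1}$
and $A\le C|x|^{\kappa-2}$. The odd term has zero principal value, so this region
contributes at most $C|x|^{\kappa(p-1)-sp}$. For $|h|\ge|x|/2$ use
$|\phi(x)-\phi(x+h)|\le C|h|^\kappa$ and $\kappa(p-1)>sp$.
\end{proof}

\section{A Harnack inequality without waiting time}\label{sec:harnack}

From now on write $\Theta(t)=\int|u(y,t)|^{p-1}\varpi(y)\dd y$. This is a
continuous function of $t$.

\begin{proof}[Proof of Theorem~\ref{thm:harnack}]
By scaling we take $z_0=0$ and $R=2$. Put $T_0=4^{sp}$ and
$\Ic(t)=\int_{-T_0}^t\Theta$. We must show that
\begin{equation}\label{eq:uI}
 u(x,t)^{p-1}\asymp\Ic(t)\quad\text{on }\Cy_2(0).
\end{equation}
We use the inequality $J_p(a-b)\ge ca^{p-1}-Cb^{p-1}$ for $a,b\ge0$.

\emph{Lower bound.} Let $\zeta(x)=(1-|x/4|^\kappa)_+^\kappa$. We claim that
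$\Lp\zeta\le C_1\zeta^{p-1}$ in $B_4$. Suppose that $d=4-|x|$ is small. By
Lemma~\ref{lem:smooth}(a), the ball $B_{d/2}(x)$ contributes at most
$Cd^{\kappa(p-1)-sp}$. Outside it, $J_p(\zeta(x)-\zeta(y))\le Cd^{\kappa(p-1)}$,
and this quantity is at most $-c$ for $y\in B_1$. Hence $\Lp\zeta(x)<0$ for small
$d$. For the remaining $x$ the claim follows from Lemma~\ref{lem:smooth}(b).

Let $t_1\ge-T_0$ be such that $u>0$ on $\overline{B_4}\times[t_1,0]$. Put
$\phi=m(t)^{1/(p-1)}\zeta$, where $m(t_1)=0$ and $m\ge0$ is chosen below. Suppose
that $\phi$ first touches $u$ from below at $(x,t)$. Then $\phi(x,t)>0$ and
$\Lp u(x,t)=\Lp\phi(x,t)-E$, where
\[
 E=2\int\frac{J_p(\phi(x,t)-\phi(y,t))-J_p(\phi(x,t)-u(y,t))}{|x-y|^{N+sp}}\dd y .
\]
The numerator is nonnegative and at least $cu(y,t)^{p-1}-Cm$, and the kernel is
at least $c\varpi(y)$. Thus
$E\ge(c_2\Theta-C_2m)_+\ge\zeta(x)^{p-1}(c_2\Theta-C_2m)$.
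Proposition~\ref{prop:XZ}(a) gives $m'\ge c_2\Theta-(C_1+C_2)m$. This is
impossible if we define $m$ by $m'=\frac12c_2\Theta-(C_1+C_2)m$. Therefore
$u^{p-1}\ge cm\ge c\int_{t_1}^t\Theta$ in $B_2$. By
Proposition~\ref{prop:XZ}(b), we may let $t_1$ decrease to $\max\{t_*,-T_0\}$.

\emph{Upper bound.} Put $M=2^{(N+sp)/(p-1)}$. We first prove that
\begin{equation}\label{eq:localsup}
 u(0,0)=1\ \text{ and }\ u\le M\text{ on }\Cy_1(0)\quad\Longrightarrow\quad
 \int_{-1}^0\Theta\ge c.
\end{equation}
Let $\phi=m(t)^{1/(p-1)}(1+A|x|^\kappa)$ with
$m(t)=\frac12-M^{p-1}t+C_3\int_{-1}^t\Theta$. Choose $A$ so that $\phi>M$ for
$|x|\ge1/2$. Suppose that $C_3\int_{-1}^0\Theta<1/2$. Then
$\frac12\le m\le M^{p-1}+1$, $\phi>u$ at $t=-1$, and $\phi(0,0)<1$. So $\phi$
first touches $u$ from above at some $(x,t)$ with $|x|<1/2$. For $\varrho\le1/2$,
Lemma~\ref{lem:smooth}(b) and $u(x,t)\ge c$ give
\[
 \Lp u(x,t)\ge-C+c\varrho^{-sp}-C\varrho^{-N-sp}\Theta(t),\qquad
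 \partial_t\phi^{p-1}\ge-C+C_3\Theta(t),
\]
with constants independent of $\varrho$ and $C_3$. Fix $\varrho$ small and then
$C_3$ large. The sum is positive, contrary to Proposition~\ref{prop:XZ}(a). This
proves \eqref{eq:localsup}.

Now fix $t'\le0$ and let $d(x,t)=\min\{3-|x|,(T_0+t)^{1/(sp)}\}$. Let
$(x_1,t_1)$ maximize $d^{N+sp}u^{p-1}$ on $\overline{B_3}\times[-T_0,t']$. We may
assume that the maximum is positive. For $\varrho=c\,d(x_1,t_1)$ with $c$ small,
we have $d\ge d(x_1,t_1)/2$ on $\Cy_\varrho(x_1,t_1)$. Hence $u\le Mu(x_1,t_1)$
there. Rescaling \eqref{eq:localsup} yields
\[
 u(x_1,t_1)^{p-1}\le C\int_{-T_0}^{t'}\int
 \frac{u(y,t)^{p-1}}{(\varrho+|y-x_1|)^{N+sp}}\dd y\dd t
 \le C\varrho^{-N-sp}\Ic(t').
\]
So the maximum is at most $C\Ic(t')$. Since $d\ge c$ on $\Cy_2(0)$, we obtain
\eqref{eq:uI}.
\end{proof}

\section{Two-point inequalities}\label{sec:two}

In Sections~\ref{sec:two}--\ref{sec:decay} we assume $\sigma>0$ and fix
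$\alpha_0$ with
\[
 (\sigma-1)_+<\alpha_0<\min\{1,\nu\}.
\]
This is possible because $\sigma-1=sp-(p-1)<sp$ and $\sigma<2$.

\subsection{The logarithmic equation}

Let $\chi\in C_c^\infty(B_1)$ be radially nonincreasing, with $\chi=1$ on
$B_{1/2}$. Put $K_R(h)=\chi(h/R)K(h)$. We study
\begin{equation}\label{eq:v}
 v_t+\Nl_Rv=f,\qquad \Nl_Rv(x)=\pv\int\Phi(v(x)-v(x+h))K_R(h)\dd h,
\end{equation}
where $\Phi\in\Pc(\lambda)$ and $v,f$ are continuous. Solutions of \eqref{eq:v}
are understood as in Proposition~\ref{prop:XZ}(a): $\phi_t+\Nl_Rv\le f$ at
admissible contacts from above, and $\phi_t+\Nl_Rv\ge f$ at admissible contacts
from below.

By \eqref{eq:uI}, there is $H=H(N,s,p)\ge1$ that bounds the oscillation of
$\log u(\cdot,t)$ on $\overline{B_2}$ in the setting of
Section~\ref{sec:harnack}, at all times of positivity. Put
$\Phi(d)=J_p(1-e^{-d})$ for $|d|\le H$, and continue the corresponding $g$ by
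constants. This fixes $\Lambda$ and gives $\Phi\in\Pc(\lambda)$ with
$\lambda=\lambda(N,s,p)$. Suppose that a solution $u$ is positive on
$\overline{B_2}$, and that $v=\log u$ has spatial oscillation at most $H$ there.
By Proposition~\ref{prop:XZ}(a), $v$ solves \eqref{eq:v} in $B_1$ with $R=1$ and
\begin{equation}\label{eq:f}
 f(x,t)=-\int J_p\Bigl(1-\frac{u(z,t)}{u(x,t)}\Bigr)(K-K_1)(x-z)\dd z .
\end{equation}

\begin{lemma}\label{lem:two}
Let $v$ solve \eqref{eq:v}. Suppose that $v(x,t)-v(y,t)-\Psi(x,y,t)$ has a local
maximum at $(\bar x,\bar y,\bar t)$ among points with $t\le\bar t$. Assume that
$\Psi\in C^{2,1}$ and $\nabla_x\Psi\ne0\ne\nabla_y\Psi$ there. Then the principal
values below are finite and, at time $\bar t$,
\[
 \Psi_t+\Nl_Rv(\bar x)-\Nl_Rv(\bar y)\le f(\bar x)-f(\bar y).
\]
\end{lemma}

\begin{proof}
Adding $|x-\bar x|^4+|y-\bar y|^4+(t-\bar t)^2$ to $\Psi$, we may assume that the
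maximum is strict. Then $v(x,t)-v(y,\tau)-\Psi(x,y,t)-j(t-\tau)^2$, restricted to
$t,\tau\le\bar t$, has local maximum points
$(x_j,y_j,t_j,\tau_j)\to(\bar x,\bar y,\bar t,\bar t)$. Subtracting the two
viscosity inequalities gives
\[
 \Psi_t+\Nl_Rv(x_j,t_j)-\Nl_Rv(y_j,\tau_j)\le f(x_j,t_j)-f(y_j,\tau_j).
\]
By the contacts and Lemma~\ref{lem:smooth}(a), the region $|h|<\varrho$
contributes at least $-C\varrho^{2-\sigma}$ to the left side, uniformly in $j$.
Let $j\to\infty$ and then $\varrho\to0$. The limits satisfy
$\Nl_Rv(\bar x)>-\infty$ and $\Nl_Rv(\bar y)<\infty$, so both are finite.
\end{proof}

\subsection{Deformed jumps}

We suppress the time variable and compare the jump $h$ at $\bar x$ with the jump
$Y(h)=h+Z(h)$ at $\bar y$. Write
\begin{equation}\label{eq:aa}
 a(h)=v(\bar x)-v(\bar x+h),\qquad a'(h)=v(\bar y)-v(\bar y+Y(h)).
\end{equation}
If $v(x)-v(y)-\Psi(x,y)$ is maximal at $(\bar x,\bar y)$ and
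$\bar\Psi=\Psi(\bar x,\bar y)$, then
\begin{equation}\label{eq:a0}
 \begin{gathered}
 a\ge a_0:=\bar\Psi-\Psi(\bar x+h,\bar y),\qquad
 a'\le a_0':=\Psi(\bar x,\bar y+Y(h))-\bar\Psi,\\
 a-a'\ge\bar\Psi-\Psi(\bar x+h,\bar y+Y(h)).
 \end{gathered}
\end{equation}
If $Y(0)=0$ and the last right-hand side is nonnegative near $h=0$, then $a_0$
and $a_0'$ both have gradient $-\nabla_x\Psi(\bar x,\bar y)$ at $h=0$.

\begin{lemma}\label{lem:deform}
In the situation of Lemma~\ref{lem:two}, let $0<\varrho\le\ell\le R/4$. Let
$Z\in C^2$ be constant on $\{|h|\ge\ell\}$, with $Z(0)=0$ and
$|DZ|+\ell|D^2Z|\le\eps$, where $\eps\le c(N,s,p)$. Suppose that for some
$\xi\ne0$ and $A\ge1$ we have $\lambda|\xi|\varrho\le A$ and
\begin{equation}\label{eq:defhyp}
 a'\le a,\qquad
 \max\{-\xi\cdot h-a,\ a'+\xi\cdot h\}\le A|\xi||h|\min\{1,(|h|/\varrho)^{\alpha_0}\}.
\end{equation}
Then
\[
 \Nl_Rv(\bar x)-\Nl_Rv(\bar y)\ge\frac12\int_{B_{R/4}}(\Phi(a)-\Phi(a'))K\dd h
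 -C(A)\,\eps|\xi|^{p-1}\varrho^{1-\sigma}(\ell/\varrho)^{1-\alpha_0}.
\]
\end{lemma}

\begin{proof}
The map $Y$ is a diffeomorphism. Put $k=K_R$ and $k'=K_R(Y)\det DY$. Then
$\Nl_Rv(\bar y)=\pv\int\Phi(a')k'\dd h$. To justify the principal value, subtract
from the integrand at $\bar y$ the odd term of Lemma~\ref{lem:smooth}(a). The
remainder is absolutely integrable, since its positive part is integrable and
$\Nl_Rv(\bar y)$ is finite. The set $Y(B_\delta)$ differs from a centered
ellipsoid by measure $O(\delta^{N+1})$. So the odd term contributes
$O(\delta^{2-\sigma})$.

Let $a_*(h)$ be the point of $[a'(h),a(h)]$ nearest to $-\xi\cdot h$. Then
$|a_*+\xi\cdot h|$ obeys the bound in \eqref{eq:defhyp}, and
\[
 \Phi(a)k-\Phi(a')k'\ge(\Phi(a)-\Phi(a'))\min\{k,k'\}+\Phi(a_*)(k-k').
\]
On $B_{R/4}$ we have $\min\{k,k'\}\ge K/2$. For $|h|\le\ell$,
\[
 k-k'=\bigl(\mu(h)+O(\eps|h|/\ell)\bigr)K,\qquad
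 \mu(h)=1-\Bigl(\frac{|h|}{|DY(0)h|}\Bigr)^{N+sp}\det DY(0).
\]
Here $\mu$ is even and $|\mu|\le C\eps$. For $|h|>\ell$ we have
$|k-k'|\le C\eps\ell K/|h|$. The principal value of $J_p(\xi\cdot h)\mu K$ over
$B_\varrho$ vanishes. Lemma~\ref{lem:smooth}(a) in $B_\varrho$ and
$|a_*|\le C|\xi||h|$ therefore give
\[
 \Bigl|\pv\int\Phi(a_*)(k-k')\dd h\Bigr|\le C\eps|\xi|^{p-1}
 \Bigl(\varrho^{1-\sigma}+\int_\varrho^\ell r^{-\sigma}\dd r+\ell^{1-\sigma}\Bigr).
\]
Since $\alpha_0<\min\{1,\sigma\}$, the bracket is at most
$C\varrho^{1-\sigma}(\ell/\varrho)^{1-\alpha_0}$.
\end{proof}

\subsection{A concave modulus}

Put $\vartheta=\beta/4$, and fix $\gamma\in(0,1/4)$ so small that
\begin{equation}\label{eq:gamma}
 \gamma':=(N+p)\gamma<\vartheta':=\min\{\alpha_0,\vartheta,\vartheta(2-\sigma),\vartheta\nu\}.
\end{equation}
Let $\omega(r)=r-r^{1+\gamma}/4$ on $[0,1]$, and extend it by a constant. Then
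$\frac12\le\omega'\le1$ on $[0,1)$. For $0<r=|z|\le1/2$, write
$h=h_1z/r+h_\perp$ with $h_\perp\cdot z=0$, and set
\[
 E_z=\{h:\ r/4\le h_1\le r/3,\ |h_\perp|\le c_0r^{1+\gamma/2}\}.
\]
Then $|E_z|\asymp r^{N+(N-1)\gamma/2}$, and
$|z\pm h|=r\pm h_1+O(c_0^2r^{1+\gamma})$ on $E_z$. For small $c_0$ it follows
that, on $E_z$,
\begin{equation}\label{eq:cone}
 \begin{gathered}
 2\omega(r)-\omega(|z+h|)-\omega(|z-h|)\ge cr^{1+\gamma},\\
 \omega(|z\pm h|)-\omega(r)=\pm\omega'(r)h_1+O(r^{1+\gamma}).
 \end{gathered}
\end{equation}
Moreover, for any $\xi$, we have $|\xi\cdot h|\ge c|\xi|r^{1+\gamma/2}$ on at
least half of $E_z$.

\section{The logarithmic gradient bound}\label{sec:lip}

\begin{lemma}\label{lem:f}
Let $f$ be given by \eqref{eq:f}, and let $x,y\in B_1$. Put $r=|x-y|$ and
$D=v(x,t)-v(y,t)$.
\begin{enumerate}
\item[(a)] If $\Theta(t)\le\Tc\min_{\overline{B_2}}u(\cdot,t)^{p-1}$, then
$f(x,t)-f(y,t)\le C(1+\Tc)(r+D_++D_-^\beta)$.
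\item[(b)] If $u$ is globally nonnegative and $D\ge Cr$, then
\[
 f(x,t)-f(y,t)\le Cr-cD\bigl(\Theta(t)u(x,t)^{1-p}-C\bigr)_+ .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
With $w=u(z,t)/u(x,t)$ and $k=K-K_1$, the difference equals
\[
 \int\bigl[J_p(1-we^D)-J_p(1-w)\bigr]k(y-z)\dd z
 +\int J_p(1-w)\bigl[k(y-z)-k(x-z)\bigr]\dd z .
\]
The second integrand is at most $Cr(1+|w|^{p-1})\varpi(z)$. Recall that
$|D|\le H$. If $D<0$, the first bracket is at most $C|D|^\beta(1+|w|^{p-1})$. If
$D\ge0$, it is nonpositive for $w\ge0$ and at most $CD(1+|w|^{p-1})$ for $w<0$.
This proves (a).

In case (b), the first integrand is nonpositive. On the set
$S=\{|z|\ge2,\ w\ge2\}$ it is at most $-cDw^{p-1}\varpi$. Off $S$, the ratio $w$
is bounded. Hence the difference is at most $Cr+(Cr-cD)\int_Sw^{p-1}\varpi$, and
$\int_Sw^{p-1}\varpi\ge(\Theta u(x,t)^{1-p}-C)_+$.
\end{proof}

\begin{proposition}\label{prop:lip}
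Let $t_*\in[-1,0)$ and $F\ge1$, and let $b\ge0$ be continuous on $(t_*,0]$. Let
$v\in C(\overline{B_2}\times(t_*,0])$ have spatial oscillation at most $H$ and
solve \eqref{eq:v} in $B_1\times(t_*,0]$ with $R=1$. In the notation of
Lemma~\ref{lem:f}, suppose that
\[
 f(x,t)-f(y,t)\le Fr+(F-b(t))D\quad\text{whenever }D\ge Fr.
\]
Assume either that $t_*=-1$ and $v$ is continuous up to $t=-1$, or that
$\int_{t_*}^0b=\infty$. Then $v(\cdot,0)$ is Lipschitz in $B_{1/2}$, with a
constant depending only on $N,s,p,F$.
\end{proposition}

\begin{proof}
Let $\rho(x,t)=\frac18(1-|x|^2)(1+t)^{1/(sp)}$. Then $|\nabla\rho|\le1/4$,
$|D^2\rho|\le1$, and $|\rho_t|\le C\rho^{1-sp}$. For $\eps>0$ and $L$ large put
\[
 \Psi=L\,\omega\Bigl(\frac{|x-y|}{\rho(x,t)}\Bigr)+P(t),\qquad
 P(t)=\eps\exp\int_t^0(b-F).
\]
It suffices to show that $v(x,t)-v(y,t)<\Psi$ for $x\in B_1$ and $y\in B_2$, with
$L$ independent of $\eps$.

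Where this inequality fails, $|x-y|\le2H\rho/L$ and
$v(x,t)-v(y,t)\ge\eps e^{-F}$. If $\int b=\infty$, then $P>H$ near $t_*$. In both
cases uniform continuity shows that the failure set is compact and that $\rho>0$
on it. Suppose that it is nonempty, and take a point $(\bar x,\bar y,\bar t)$ of
it with least time. Equality holds there. Write
\[
 z=\bar x-\bar y,\quad r=|z|>0,\quad\bar\rho=\rho(\bar x,\bar t),\quad
 \tau=r/\bar\rho\le2H/L.
\]
Then $D=L\omega(\tau)+P\ge Fr$, and $\xi=\nabla_x\Psi$ satisfies
$|\xi|\asymp L/\bar\rho$. Since $P'=(F-b)P$, Lemma~\ref{lem:two} gives
\begin{equation}\label{eq:upper}
 \Nl_1v(\bar x)-\Nl_1v(\bar y)\le Fr+FL\omega(\tau)+CL\tau|\rho_t|/\bar\rho
 \le CFL\tau\bar\rho^{-sp}.
\end{equation}

Choose
\[
 Z(h)=\Bigl(1-\chi(h/\bar\rho)\frac{\rho(\bar x+h,\bar t)}{\bar\rho}\Bigr)z .
\]
Then $|DZ|+\bar\rho|D^2Z|\le C\tau$. For $|h|<\bar\rho$ we have
$\Psi(\bar x+h,\bar y+Y(h),\bar t)=L\omega(\tau\chi(h/\bar\rho))+P\le\bar\Psi$.
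For $|h|\ge\bar\rho$ the two points coincide. Thus $a\ge a'$ everywhere.

The second condition in \eqref{eq:defhyp} holds with $\varrho=r$. For
$|h|\le r/4$ this follows from \eqref{eq:a0} and Taylor's formula, since
$|D^2\Psi|\le C|\xi|/r$ at the points involved. For $r/4\le|h|\le\bar\rho$ it
follows from \eqref{eq:a0} and the Lipschitz bound for $\Psi$. For
$|h|\ge\bar\rho$ it follows from $|a|,|a'|\le H\le L$. Also $|\xi|r\le CH$.

Now let $h\in\bar\rho E_{z/\bar\rho}$. Replacing $Y(h)$ by $h$, and
$\rho(\bar x+h,\bar t)$ by $\bar\rho$, changes $a_0'$ and $a_0$ by $O(L\tau^2)$.
By \eqref{eq:cone}, $a_0-a_0'\ge cL\tau^{1+\gamma}$ and
$|a_0|+|a_0'|\le CL\tau$. We insert this into Lemma~\ref{lem:deform} with
$\ell=\bar\rho$ and use \eqref{eq:Phi}:
\[
 \Nl_1v(\bar x)-\Nl_1v(\bar y)\ge(L\tau)^{p-1}r^{-sp}\bigl(c\tau^{\gamma'}-C\tau^{\alpha_0}\bigr).
\]
For large $L$, this and \eqref{eq:upper} give
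$(L\tau)^{p-2}\tau^{\gamma'-sp}\le CF$. The left side is at least
$c\tau^{\gamma'-\nu}$. Indeed, use $L\ge1$ if $p\ge2$, and $L\tau\le2H$ if $p<2$.
Since $\gamma'<\nu$ and $\tau\le2H/L$, this is impossible for large $L$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:log}]
We prove the bound for the Lipschitz constant of $\log u$; differentiability
follows in Section~\ref{sec:decay}. Since $R$ may be decreased by a fixed factor,
it suffices to treat the center $z_0=0$ with $R=2$. If $u(0,0)=0$, then
$u(\cdot,0)=0$. Otherwise \eqref{eq:uI} and Lemma~\ref{lem:f}(b) give the
hypothesis on $f$ in Proposition~\ref{prop:lip}, with $F=F(N,s,p)$ and
\[
 b(t)=\bigl(c\,\Theta(t)/\Ic(t)-C\bigr)_+ .
\]
Let $t_*$ be as in Proposition~\ref{prop:XZ}(b). If $t_*<-1$, the first
alternative of Proposition~\ref{prop:lip} applies on $[-1,0]$. If $t_*\ge-1$,
then $\Ic(t_*)=0$ and $\Ic'=\Theta$. Hence $\int_{t_*}^0b=\infty$, and the second
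alternative applies.
\end{proof}

\section{Solutions close to a plane}\label{sec:flat}

\subsection{A class stable under rescaling}

Let $Q_\rho=\overline{B_\rho}\times[-\rho^\sigma,0]$ and $Q_\rho(z)=z+Q_\rho$.
Statements about $\nabla v$ refer to all points at which $v(\cdot,t)$ is
differentiable. By $\osc\nabla v$ we mean the diameter of the set of its values.

\begin{definition}
Let $R\ge10$ and $0<\delta\le1$. The class $\Sc(R,\delta)$ consists of the
functions $v\in C(Q_{2R})$ that are $1$-Lipschitz in $x$ and solve \eqref{eq:v}
in $B_R\times(-(2R)^\sigma,0]$, for some $\Phi\in\Pc(\delta)$ and some $f$ with
\begin{equation}\label{eq:F}
 f(x,t)-f(y,t)\le\delta\bigl(|x-y|+(v(y,t)-v(x,t))_+^\beta\bigr),\qquad x,y\in B_R.
\end{equation}
\end{definition}

We use three operations. None depends on the length of the time interval.

\emph{Zooming.} For $\rho\le1$, the function
$v_\rho(x,t)=v(\rho x,\rho^\sigma t)/\rho$ belongs to
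$\Sc(R/\rho,\rho^{\alpha_0}\delta)$. Indeed, the parameter of $\Phi$ is
multiplied by $\rho$, and the constant in \eqref{eq:F} by $\rho^\nu$.

\emph{Change of amplitude.} For $\mu\le1$, the function $v(x,\mu^{2-p}t)/\mu$
satisfies \eqref{eq:v} and \eqref{eq:F} with $\mu^{1-p}\delta$ in place of $\delta$.

\emph{Truncation.} If $R'\ge1$ and $B_{R'}(x_0)\subset B_R$, then $v$ satisfies
\eqref{eq:v} and \eqref{eq:F} in $B_{R'}(x_0)$, with $\Nl_{R'}$ in place of
$\Nl_R$ and $\delta+C(R')^{-\nu}$ in place of $\delta$. To see this, put
$k=K_R-K_{R'}\ge0$. The new contribution to $f(x)-f(y)$ is
\begin{multline*}
 \int\bigl[\Phi(v(y)-v(z))-\Phi(v(x)-v(z))\bigr]k(y-z)\dd z\\
 +\int\Phi(v(x)-v(z))\bigl[k(y-z)-k(x-z)\bigr]\dd z .
\end{multline*}
Let $d=R'+|z-x_0|$. By \eqref{eq:Phi}, the integrands are at most
$C(v(y)-v(x))_+^\beta d^{-N-\nu}$ and $C|x-y|d^{-N-\sigma}$, respectively.

\begin{lemma}\label{lem:time}
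Let $M\ge1$, $R\ge M+10$, and $v\in\Sc(R,1)$. For $x,y\in\overline{B_M}$, the
function $t\mapsto v(x,t)-v(y,t)$ has a modulus of continuity depending only on
$N,s,p,M$.
\end{lemma}

\begin{proof}
Truncate to $R'=M+2$ and subtract $\int^tf(0,\tau)\dd\tau$ from $v$. Then
$|f|\le C$ in $B_{R'}$. Fix $x_0\in\overline{B_M}$ and $t_0<t_1$, and maximize
$v-A|x-x_0|^\kappa-B(t-t_0)$ on $\overline{B_1(x_0)}\times[t_0,t_1]$. For large
$A$, the Lipschitz bound places the maximum in $B_{1/2}(x_0)$. There
$\Nl_{R'}v\ge-C(A)$ by Lemma~\ref{lem:smooth}(b). For $B=B(A)$ large, the maximum
is therefore attained at $t=t_0$. Hence
\[
 v(x_0,t_1)-v(x_0,t_0)\le\sup_{r\ge0}(r-Ar^\kappa)+B(A)(t_1-t_0).
\]
The supremum tends to zero as $A\to\infty$. The lower bound is symmetric.
\end{proof}

\begin{lemma}\label{lem:shell}
Let $v$ be $1$-Lipschitz and $|\nabla v-q|\le\eps$ in $B_\rho(x)$, where
$|q|\ge1/4$. Put $a(h)=v(x)-v(x+h)$. If $0\le d\le C_0\min\{\eps,1\}$, then
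\[
 \int_{\rho/2<|h|<\rho}\bigl[\Phi(a+d\rho)-\Phi(a-d\rho)\bigr]K\dd h
 \le C\eps^{1-\beta}d^\beta\rho^{1-\sigma}.
\]
\end{lemma}

\begin{proof}
If $p\ge2$ or $\eps\ge1/8$, use the pointwise bound $Cd^\beta\rho^{p-1}$ for the
bracket. Otherwise the derivative of $v$ in the direction of $q$ is at least
$1/8$. Integrating along lines in that direction gives
$\int_{B_\rho}|a+c|^{p-2}\dd h\le C\rho^{N+p-2}$ for every constant $c$. So the
integral is at most $Cd\rho^{1-\sigma}\le C\eps^{1-\beta}d^\beta\rho^{1-\sigma}$.
\end{proof}

\subsection{From oscillation to gradient}

\begin{lemma}\label{lem:IL}
For each $L\in(0,1/100]$ there is $\eta>0$ with the following property. Let
$0<\eps\le2$, $1/4\le|q|\le2$, and $v\in\Sc(R,\eta\eps)$. Suppose that, for
$t\in[-1,0]$,
\[
 |\nabla v-q|\le\eps(1+|x|)^{\alpha_0}\ \text{ in }B_{2R},\qquad
 \osc_{B_2}\,(v(\cdot,t)-q\cdot x)\le\eta\eps .
\]
Then $|\nabla v-q|\le L\eps$ in $Q_{1/2}$.
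\end{lemma}

\begin{proof}
Let $\psi_0\ge0$ be smooth, with $\psi_0=0$ on $Q_{1/2}$ and $\psi_0\ge1$ if
$|x|\ge1$ or $t=-1$. Put $\psi=\psi_0^n$ with $n\ge\max\{2,2/\sigma\}$, and
\[
 \Psi=q\cdot(x-y)+L\eps\,\omega(|x-y|)+\eta\eps\psi(x,t).
\]
It suffices to show that $v(x,t)-v(y,t)\le\Psi$ for $|x|\le3/2$, $|x-y|\le1/2$
and $t\in[-1,0]$. Suppose that the difference has a positive maximum at
$(\bar x,\bar y,\bar t)$. Put $z=\bar x-\bar y$ and $r=|z|$. The hypotheses give
\[
 0<r\le2\eta/L,\qquad \psi(\bar x,\bar t)<1,\qquad \eta\psi(\bar x,\bar t)\le Cr.
\]
In particular $|\bar x|<1$, $\bar t>-1$, and
$\eta(|\nabla\psi|+|\psi_t|)\le Cr^{1-1/n}$ at this point. The gradients
$\nabla_x\Psi$ and $\xi=-\nabla_y\Psi$ have length in $[1/8,3]$.
Lemma~\ref{lem:two} and \eqref{eq:F} yield
\begin{equation}\label{eq:ILup}
 \Nl_Rv(\bar x)-\Nl_Rv(\bar y)\le C\eps(r^{1-1/n}+r^\beta)\le C\eps r^{1-\sigma+\vartheta'}.
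\end{equation}

Take $Z=0$ in \eqref{eq:aa}. We bound $\int(\Phi(a)-\Phi(a'))K_R$ from below in
three regions.

If $|h|\le r^{1+\vartheta}$, we use \eqref{eq:a0} and Lemma~\ref{lem:smooth}(a),
with $A=C\eps/r$ and $\lambda\le\eps$. The contribution is at least
$-C\eps r^{1-\sigma+\vartheta(2-\sigma)}$.

If $r^{1+\vartheta}\le|h|\le r^{1-\vartheta}$, then
\[
 a-a'\ge-\eta\eps\bigl(\psi(\bar x+h,\bar t)-\psi(\bar x,\bar t)\bigr)\ge-C\eps r^{1/2}|h|.
\]
We sum Lemma~\ref{lem:shell} over dyadic shells. The negative part contributes at
most $C\eps r^{\beta/2}r^{1-\sigma-\vartheta}=C\eps r^{1-\sigma+\vartheta}$.

If $|h|\ge r^{1-\vartheta}$, then
$|a-a'|\le Cr\min\{\eps(1+|h|)^{\alpha_0},1\}$. By Lemma~\ref{lem:shell}, a shell
of radius $\rho$ contributes at most $C\eps(1+\rho)^{\alpha_0}r^\beta\rho^{-\nu}$
in absolute value. The sum is at most $C\eps r^{1-\sigma+\vartheta\nu}$.

The set $E_z$ lies in the middle region. On it, \eqref{eq:cone} gives
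\[
 a_0-a_0'\ge cL\eps r^{1+\gamma}-C\eps r^{3/2},\qquad
 a_0'=-\xi\cdot h+O(r^{1+\gamma}),\qquad |a_0|\le Cr .
\]
For small $r$ we thus have $cr^{1+\gamma/2}\le|a_0'|\le Cr$ on half of $E_z$. By
\eqref{eq:Phi}, this half contributes at least $cL\eps r^{1-\sigma+\gamma'}$.
Together with \eqref{eq:ILup}, we obtain $Lr^{\gamma'}\le Cr^{\vartheta'}$. This
contradicts \eqref{eq:gamma} if $\eta$, and hence $r$, is small.
\end{proof}

\subsection{Improvement of flatness}

\begin{lemma}\label{lem:improve}
There are $\eps_0\in(0,1/10)$ and $R_0$ with the following property. Let
$R\ge R_0$, $0<\eps\le\eps_0$, and $v\in\Sc(R,\eps_0\eps)$. Suppose that
$|\nabla v|\ge1/2$ in $Q_1$ and
\[
 \osc_{Q_{2^j}\cap Q_{2R}}\nabla v\le2^{j\alpha_0}\eps\qquad(j=0,1,2,\dots).
\]
Then the same inequality holds for $j=-1$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $v_k\in\Sc(R_k,\eps_k/k)$ with $\eps_k\to0$
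and $R_k\to\infty$. Let $q_k$ be a value of $\nabla v_k$ in $Q_1$. We may assume
that $q_k\to q$, where $1/2\le|q|\le1$. The functions
$V_k=(v_k-q_k\cdot x)/\eps_k$ satisfy
\begin{equation}\label{eq:Vk}
 |\nabla V_k|\le2\max\{1,|x|,|t|^{1/\sigma}\}^{\alpha_0}.
\end{equation}
Let $\eta$ be given by Lemma~\ref{lem:IL} for $L=1/100$.

\emph{Step 1: the linear equation.} Put $k_q(h)=(p-1)|q\cdot h|^{p-2}K(h)$ and
$L_q\phi(x)=\pv\int(\phi(x)-\phi(x+h))k_q(h)\dd h$. The symbol of $L_q$ is
homogeneous of degree $\sigma$ and positive on the unit sphere. Let $P_t$ be its
heat kernel. Splitting $k_q$ at $|h|=1$ writes $P_1$ as the convolution of a
Schwartz function and a compound Poisson law with finite moments of all orders
below $\sigma$. Hence $\int|D^jP_1|\br x^{\alpha_0}\dd x<\infty$ for all $j$.

Fix a large $T$. Along a subsequence, $V_k(\cdot,-T)-V_k(0,-T)\to V^0$ locally
uniformly. Put $G(\cdot,t)=P_{t+T}*\nabla V^0$. The function
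$T^{-\alpha_0/\sigma}G(T^{1/\sigma}x,Tt)$ has initial values bounded by
$2\br x^{\alpha_0}$. Its derivatives in $x$ and $t$ are therefore bounded on
$B_1\times[-1/2,0]$, independently of $T$. It follows that
\begin{equation}\label{eq:G}
 \osc_{Q_2}G\le C\bigl(T^{(\alpha_0-1)/\sigma}+T^{(\alpha_0-\sigma)/\sigma}\bigr)\le\eta/8
\end{equation}
for a suitable $T$. For $|z|\le2$ define
\[
 S_z(y,t)=\int_0^1G(y+\theta z,t)\cdot z\dd\theta .
\]
It solves $\partial_tS_z+L_qS_z=0$ with initial value $V^0(\cdot+z)-V^0$, and
$|S_z|\le C\br y^{\alpha_0}$.

\emph{Step 2: comparison.} We claim that, for each fixed $z$,
\begin{equation}\label{eq:claim}
 \limsup_{k\to\infty}\ \sup_{|y|\le2,\ -1\le t\le0}
 \bigl[V_k(y+z,t)-V_k(y,t)-S_z(y,t)\bigr]\le0 .
\end{equation}
Choose $\alpha_0<\alpha_1<\min\{1,\sigma\}$ and
$B>\|L_q\br\cdot^{\alpha_1}\|_\infty$. For small $\theta,\tau,\iota>0$ put
\[
 \Xi=U(y,t)+\frac{|x-y-z|^2}{\iota}+\theta\bigl(B(t+T)+3\bigr),\qquad
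 U=S_z(y,t+\tau)+\theta\br y^{\alpha_1}.
\]
Consider $V_k(x,t)-V_k(y,t)-\Xi$ for $|x-y-z|\le1$, $|y|\le3R_k/2$ and
$t\in[-T,0]$. By \eqref{eq:Vk}, it is negative for $|y|\ge R_\theta$, where
$R_\theta$ does not depend on $k,\tau,\iota$. Take $\tau$ and $\iota$ small and
$k$ large. Then it is also negative when $|x-y-z|=1$ and when $t=-T$.

Suppose that it has a positive maximum at $(x_k,y_k,t_k)$ for infinitely many
$k$. We may assume that $(y_k,t_k)\to(\bar y,\bar t)$. Apply Lemma~\ref{lem:two}
with $\Psi=q_k\cdot(x-y)+\eps_k\Xi$, take $Z=0$, and divide by $\eps_k$. The
right-hand side tends to zero by \eqref{eq:F}.

Fix a small $\varrho$. The region $|h|<\varrho$ contributes at least
$-C\varrho^{2-\sigma}$, by Lemma~\ref{lem:smooth}(a). For $|h|>1/\varrho$ we have
$|a-a'|\le C\min\{\eps_k|h|^{\alpha_0},1\}$. By Lemma~\ref{lem:shell}, this
region contributes at least $-C\varrho^{\nu-\alpha_0}$. In the remaining annulus,
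\[
 a\ge a'+\eps_kd_k,\qquad d_k(h)=U(y_k,t_k)-U(y_k+h,t_k),\qquad
 a'=-q_k\cdot h+O(\eps_k).
\]
The quotients $(\Phi_k(a'+\eps_kd_k)-\Phi_k(a'))/\eps_k$ converge in $L^1$ of the
annulus to
\[
 (p-1)|q\cdot h|^{p-2}\bigl(U(\bar y,\bar t)-U(\bar y+h,\bar t)\bigr).
\]
This is clear for $p\ge2$. For $p<2$, the slab $|q_k\cdot h|\le C\eps_k$
contributes $O(\eps_k^{p-1})$. Outside it, the quotients are bounded by the
uniformly integrable functions $C|q_k\cdot h|^{p-2}$.

Letting $k\to\infty$ and then $\varrho\to0$, we get
$\theta B+U_t+L_qU\le0$ at $(\bar y,\bar t)$. This says that
$B+L_q\br\cdot^{\alpha_1}(\bar y)\le0$, which is false. So the maximum is
nonpositive for large $k$. Take $x=y+z$ and let $\tau,\theta\to0$ to obtain
\eqref{eq:claim}.

\emph{Step 3: conclusion.} Apply \eqref{eq:claim} to $z$ at $y=0$, and to $-z$ at
$y=z$. This shows that $V_k(z,t)-V_k(0,t)\to S_z(0,t)$, uniformly in
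$t\in[-1,0]$. By \eqref{eq:Vk}, the convergence is also uniform in $|z|\le2$.
Put $q_k'=q_k+\eps_kG(0,0)$. By \eqref{eq:G}, for large $k$,
\[
 \osc_{B_2}\,(v_k(\cdot,t)-q_k'\cdot x)\le\eta\eps_k\qquad(-1\le t\le0).
\]
Since $|\nabla v_k-q_k|\le2\eps_k$ in $Q_2$, this forces $|q_k'-q_k|\le3\eps_k$.
Lemma~\ref{lem:IL}, applied with $q_k'$ and $5\eps_k$, gives
$|\nabla v_k-q_k'|\le\eps_k/20$ in $Q_{1/2}$. This contradicts the choice of $v_k$.
\end{proof}

For a unit vector $e$, we call $v$ \emph{$e$-regular} if $|\nabla v-e|\le1/4$ in
$\overline{B_4}\times[-1,0]$ and $\osc_{Q_\rho(z)}\nabla v\le\rho^{\alpha_0}$ for
all $z$ in this cylinder and all $\rho\le8$. Such a function is $C^{1,\alpha_0}$
in $x$ there.

\begin{proposition}\label{prop:flat}
There are $\eta_*,\rho_*,\delta_*\in(0,1)$ and $R_*$ with the following property.
If $R\ge R_*$, $v\in\Sc(R,\delta_*)$, $|e|=1$, and
\begin{equation}\label{eq:flat}
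 \osc_{B_2}\,(v(\cdot,t)-e\cdot x)\le\eta_*\qquad(-1\le t\le0),
\end{equation}
then $v_{\rho_*}$ is $e$-regular.
\end{proposition}

\begin{proof}
For small $\eta_*$ and $\delta_*$, Lemma~\ref{lem:IL} with $q=e$ and $\eps=2$
gives $|\nabla v-e|\le\eps_0/2$ in $Q_{1/2}$. Choose $c>0$ so that
$Q_c(z)\subset Q_{1/2}$ for $z\in Q_c$. Fix such a $z$, translate it to the
origin, and truncate to a large fixed radius $R'\ge R_0$. We may arrange that
$\delta_*+C(R')^{-\nu}\le\eps_0^2$.

Now zoom by $\rho_1\le c$, where $\eps_0(c/\rho_1)^{\alpha_0}\ge2$. The resulting
function satisfies the hypotheses of Lemma~\ref{lem:improve} with $\eps=\eps_0$.
For $2^j\rho_1\le c$ this follows from $|\nabla v-e|\le\eps_0/2$, and for the
other $j$ from $|\nabla v|\le1$. The conclusion of that lemma restores its
hypotheses after a zoom by $1/2$, with $2^{-\alpha_0}\eps$ in place of $\eps$.
By iteration, $\osc_{Q_\rho(z)}\nabla v\le C\rho^{\alpha_0}$ for $\rho\le c$. It
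remains to take $\rho_*$ small.
\end{proof}

\section{H\"older continuity of the gradient}\label{sec:decay}

\subsection{A Hopf lemma}

\begin{lemma}\label{lem:hopf}
For $\eta>0$ and $M\ge1$ there are $\delta>0$ and $R_2$ with the following
property. Let $R\ge R_2$, $v\in\Sc(R,\delta)$, $|e|=1$, $0<r\le1$, and
\begin{equation}\label{eq:slope}
 v(re,0)-v(0,0)\ge(1-\delta)r .
\end{equation}
\begin{enumerate}
\item[(a)] If $r=1$, then $\osc_{B_M}(v(\cdot,t)-e\cdot x)\le\eta$ for all
$t\in[-M^\sigma,0]$.
\item[(b)] If $v$ is $e$-regular, then $\osc_{B_1}(v(\cdot,0)-e\cdot x)\le\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the conclusion fails at a time $t_1$. In case (b) we have $t_1=0$,
and we set $M=1$. By Lemma~\ref{lem:time}, the oscillation exceeds $\eta/2$ on an
interval $J=[t_1-\tau,t_1]$, where $\tau=\tau(\eta,M)\in(0,1)$. The Lipschitz
bound and Poincar\'e's inequality give $\int_{B_M}|\nabla v-e|^2\ge c$ for
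$t\in J$. Also $|\nabla v-e|^2\le2(1-\partial_ev)$. Hence there are $c_1>0$ and
$c_2\in(0,1/4)$ such that
\begin{equation}\label{eq:deficit}
 \int_{B_M}(1-\partial_{\bar e}v)\dd x\ge c_1\quad\text{for }t\in J,\ |\bar e|=1,\ |\bar e-e|\le2c_2 .
\end{equation}

\emph{Step 1: the barrier.} Let $\psi(z)=r\psi_0(z/r)$, where
$\psi_0\in C_c^\infty(B_{c_2}(e))$, $0\le\psi_0\le1$ and $\psi_0(e)=1$. In case
(a) let $\zeta(x)=e^{-\br x}$. In case (b) let $\zeta\in C_c^\infty(B_2)$, with
$0\le\zeta\le1$ and $\zeta=1$ on $B_1$. Put
\[
 \Psi=|x-y|-m(t)\zeta(x)\psi(x-y)+\eps r,\qquad \eps=m(0)e^{-2}/2 .
\]
The function $m$ is chosen below. It will satisfy $m(t_1-\tau)=0$, $m(0)>0$ and
$0\le m\le m_0$, where $m_0$ is small in terms of $\eta$ and $M$.

If $\delta\le\eps$, then \eqref{eq:slope} gives
$v(re,0)-v(0,0)\ge\Psi(re,0,0)$. Since $v$ is $1$-Lipschitz, the inequality
$v(x,t)-v(y,t)<\Psi$ can fail only where $m\zeta\psi\ge\eps r$. For large $R$,
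such points $x$ lie in $B_{R/8}$. So there is a first time
$\bar t\in(t_1-\tau,0]$ at which equality holds, at some $(\bar x,\bar y)$. Write
$\bar x-\bar y=\bar r\bar e$ with $|\bar e|=1$. Then $r/2\le\bar r\le2r$ and
$|\bar e-e|\le2c_2$. Bars on $\zeta$ and $\psi$ denote their values at this point.
Since $v(\bar x,\bar t)>v(\bar y,\bar t)$, Lemma~\ref{lem:two} and \eqref{eq:F} give
\begin{equation}\label{eq:hopfup}
 \Nl_Rv(\bar x)-\Nl_Rv(\bar y)\le m'\bar\zeta\bar\psi+2\delta r .
\end{equation}

\emph{Step 2: the deformation.} Let $G(l,x)=l-m(\bar t)\zeta(x)\psi(l\bar e)$ and
$\bar G=G(\bar r,\bar x)$. For small $m_0$ we have
$\frac12\le\partial_lG\le\frac32$. So $G(l(h),\bar x+h)=\bar G$ defines a smooth
function $l(h)$, and $l(h)\ge\bar G$. We have
\[
 |l(h)-\bar r|\le2m\bar\psi\,|\zeta(\bar x+h)-\bar\zeta|,\qquad
 \psi(l(h)\bar e)\le2\bar\psi,\qquad
 \nabla l=\frac{m\psi(l\bar e)\nabla\zeta}{\partial_lG}.
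\]
Differentiating once more gives $\|l-\bar r\|_{C^2(B_1)}\le Cm\bar\psi\,n$, where
$n=\|\zeta\|_{C^2(B_1(\bar x))}$. Set
\[
 \tilde l=\chi l+(1-\chi)\bar G,\qquad Z=(\bar r-\tilde l)\bar e .
\]
Then $Z(0)=0$, $Z$ is constant for $|h|\ge1$, and $\|Z\|_{C^2}\le Cm\bar\psi n$.
The points $\bar x+h$ and $\bar y+Y(h)$ differ by $\tilde l\bar e$, and
$0<\tilde l\le l$. Hence $\Psi$ at this pair is at most $\bar\Psi$, and $a\ge a'$.

The rest of \eqref{eq:defhyp} holds with $\varrho=\ell=1$ and
$\frac12\le|\xi|\le2$. In case (a), take $\xi=\nabla_x\Psi$, and use
\eqref{eq:a0} with $\bar r\ge1/2$ for small $h$. In case (b), take
$\xi=\nabla v(\bar x,\bar t)$, and use $a=-\xi\cdot h+O(|h|^{1+\alpha_0})$ for
$|h|\le1$, together with $a'\le a$. For larger $h$ the Lipschitz bound suffices
in both cases. Lemma~\ref{lem:deform} and \eqref{eq:hopfup} now give
\begin{equation}\label{eq:hopf}
 \Gamma:=\frac12\int_{B_{R/4}}(\Phi(a)-\Phi(a'))K\dd h
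 \le m'\bar\zeta\bar\psi+C_0m\bar\psi n+2\delta r .
\end{equation}
The constant $C_0$ does not depend on $r$, $\eps$ or $R$.

\emph{Step 3: the gain.} We have $\Gamma\ge0$. Regard $W=a-a'$ as a function of
$x'=\bar x+h$. Then $0\le W\le Cr$ and
\[
 W(x')\ge\bar r\int_0^1(1-\partial_{\bar e}v)(x'-\theta\bar r\bar e,\bar t)\dd\theta-Cm_0r .
\]
If $\bar t\in J$ and $m_0$ is small, \eqref{eq:deficit} yields
$\int_{B_{M+2}}W\ge c_1r/4$.

In case (a), \eqref{eq:Phi} gives $\Phi(a)-\Phi(a')\ge cW^{p-1}$ if $p\ge2$. If
$p<2$, it gives $\Phi(a)-\Phi(a')\ge cW\br{\bar x}^{p-2}$ on $B_{M+2}$. Thus
\[
 \Gamma\ge c\br{\bar x}^{-N-sp-1}\ge c_3\bar\zeta\qquad\text{if }\bar t\in J.
\]
Also $C_0n\le C_1\bar\zeta$. Define $m$ by $m'+(C_1+1)m=c_4j(t)$. Here
$0\le j\le1$ is a fixed continuous bump supported in $J$, and
$c_4=\min\{c_3,m_0\}$. Then $m(0)\ge c(\eta,M)$, and \eqref{eq:hopf} gives
$m\bar\zeta\bar\psi\le2\delta$. This is impossible if $\delta<\eps/2$.

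In case (b), $\partial_ev\ge3/4$ in $B_3$, so
$|\{x'\in B_3:|a|\le\theta\}|\le C\theta$. For a small fixed $\theta$, the
integral of $W$ over $B_3\cap\{|a|>\theta\}$ is at least $c_1r/8$. On this set
$\Phi(a)-\Phi(a')\ge cW$, so $\Gamma\ge c_3r$. Take $m(t)=c_4(t+\tau)$. Then
\eqref{eq:hopf} gives $c_3\le Cc_4+2\delta$. This is impossible for small $c_4$
and $\delta$.
\end{proof}

\subsection{The alternative and its iteration}

\begin{proposition}\label{prop:alt}
There are $\theta_1,\delta_1\in(0,1/2)$ and $R_1$ with the following property. If
$R\ge R_1$ and $v\in\Sc(R,\delta_1)$, then either $|\nabla v|\le1-\delta_1$ in
$Q_{\theta_1}$, or $v_{\rho_*}$ is $e$-regular for some unit vector $e$.
\end{proposition}

\begin{proof}
Let $\delta_a\le\delta_*$ be given by Lemma~\ref{lem:hopf}(a) for $\eta=\eta_*/2$
and $M=6/\rho_*$. Let $\delta_b\le\delta_a$ be given by Lemma~\ref{lem:hopf}(b)
for $\eta=\delta_a$. Put $\delta_1=\delta_b/2$.

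Suppose that $|\nabla v(x_0,t_0)|>1-\delta_1$ at a point of $Q_{\theta_1}$, and
let $e$ be the direction of this gradient. Translate the point to the origin and
truncate to a large fixed radius $R'$. This gives $w\in\Sc(R',\delta_b)$. For
some $r_0\le\rho_*$ we have
\begin{equation}\label{eq:r0}
 w(r_0e,0)-w(0,0)\ge(1-\delta_b)r_0 .
\end{equation}
Put $r_j=2^jr_0$. We claim that, as long as $r_j\le\rho_*$,
\begin{equation}\label{eq:rj}
 w(r_je,0)-w(0,0)\ge(1-\delta_a)r_j .
\end{equation}
This holds for $j=0$. Assume it for $j$, with $r_{j+1}\le\rho_*$.
Lemma~\ref{lem:hopf}(a), applied to $w_{r_j}$, shows that $w_{r_{j+1}/\rho_*}$
satisfies \eqref{eq:flat}. By Proposition~\ref{prop:flat}, $w_{r_{j+1}}$ is
$e$-regular. By \eqref{eq:r0}, it satisfies \eqref{eq:slope} with
$\delta=\delta_b$ and $r=r_0/r_{j+1}$. Lemma~\ref{lem:hopf}(b) now gives
\eqref{eq:rj} for $j+1$.

For the last index we have $r_j>\rho_*/2$. One more application of
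Lemma~\ref{lem:hopf}(a) gives
\[
 \osc_{B_3(x_0)}(v(\cdot,t)-e\cdot x)\le\eta_*/2\qquad(t_0-1\le t\le t_0).
\]
If $\theta_1$ is small, Lemma~\ref{lem:time} covers the remaining times
$t\in[t_0,0]$, with an additional error $\eta_*/2$ on $B_2$. Thus $v$ satisfies
\eqref{eq:flat}, and Proposition~\ref{prop:flat} applies.
\end{proof}

Put $\mu=1-\delta_1$. We enlarge $R_1$ so that the truncation error satisfies
$\mu^{1-p}CR_1^{-\nu}\le\delta_1/2$.

\begin{proposition}\label{prop:decay}
There is $\alpha_2=\alpha_2(N,s,p)>0$ such that every $v\in\Sc(R_1,\delta_1)$
satisfies $\osc_{Q_\rho}\nabla v\le C\rho^{\alpha_2}$ for $\rho\le1$.
\end{proposition}

\begin{proof}
Suppose that the first alternative of Proposition~\ref{prop:alt} holds. Zoom by a
small fixed $\rho_0$, truncate to $R_1$, and change the amplitude by $\mu$. We get
\[
 v^1(x,t)=\frac{v(\rho_0x,\rho_0^\sigma\mu^{2-p}t)}{\rho_0\mu}.
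\]
For small $\rho_0$, this change of variables maps $Q_{2R_1}$ into $Q_{\theta_1}$,
and $\mu^{1-p}\rho_0^{\alpha_0}\le1/2$. Hence $v^1\in\Sc(R_1,\delta_1)$. Repeat
the step as long as the first alternative holds.

Let $\rho_2=\min\{\rho_0,\rho_0\mu^{(2-p)/\sigma}\}$. If $v^k$ is defined, then
\[
 \osc_{Q_{\rho_2^kr}}\nabla v\le\mu^k\osc_{Q_r}\nabla v^k\le2\mu^k\qquad(r\le1).
\]
If the second alternative occurs for $v^k$, then
$\osc_{Q_r}\nabla v^k\le Cr^{\alpha_0}$ for $r\le1$. The assertion follows for
any $\alpha_2\le\alpha_0$ with $\rho_2^{\alpha_2}\ge\mu$.
\end{proof}

\subsection{Proofs of the main results}

Suppose that $u$ is a positive solution on $\overline{B_2}\times[-\tau,0]$, where
$\tau\le1$. Assume that $v=\log u$ has spatial oscillation at most $H$ and spatial
Lipschitz constant at most $L_0\ge1$ there. Assume also that
$\Theta\le\Tc\min u^{p-1}$ on $[-\tau,0]$. By Lemma~\ref{lem:f}(a), the function
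$v(x,L_0^{2-p}t)/L_0$ satisfies \eqref{eq:F} with constant $C(1+\Tc)$. Zoom by
\[
 \rho_3=c\min\{(1+\Tc)^{-1/\alpha_0},\tau^{1/\sigma}\}
\]
and truncate to $R_1$. The result lies in $\Sc(R_1,\delta_1)$, so
Proposition~\ref{prop:decay} gives
\begin{equation}\label{eq:vdecay}
 \osc_{Q_\rho}\nabla v\le C(\rho/\rho_3)^{\alpha_2}\qquad(\rho\le c\rho_3).
\end{equation}
Here $c$ and $C$ depend only on $N,s,p,L_0$.

\begin{proof}[Proof of Theorem~\ref{thm:signed}]
Since $-u$ is also a solution, we may work near a point where $u>0$. By
continuity, $\log u$ has oscillation at most $H$ in a neighborhood of this point,
and $\Tc$ is finite after rescaling. Lemma~\ref{lem:f}(a) and
Proposition~\ref{prop:lip} with $b=0$ give a locally uniform spatial Lipschitz
bound for $\log u$. Then \eqref{eq:vdecay} holds at every nearby center, with
uniform constants. Thus $\nabla\log u$ exists everywhere near the point and is
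H\"older continuous.

It remains to note that $u$ is H\"older continuous in time. Test the equation
with a spatial mollifier $\zeta_\eps$. Since $u$ is Lipschitz in $x$ and its tail
is bounded, the energy term is at most
$C\|\zeta_\eps\|_{W^{1,1}}\le C/\eps$. Hence
\begin{equation}\label{eq:utime}
 |u(x,t)^{p-1}-u(x,\tau)^{p-1}|\le C\bigl(\eps^\beta+|t-\tau|/\eps\bigr),
\end{equation}
and we may optimize in $\eps$. Now use $\nabla u=u\nabla\log u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
At a zero of $u$ the whole time slice vanishes. Elsewhere $\nabla u$ exists by
Theorem~\ref{thm:signed}. The bound \eqref{eq:log} was proved in
Section~\ref{sec:lip}.

For \eqref{eq:holder}, normalize $\mathcal M=1$. By scaling and covering, we may
assume that \eqref{eq:uI} and \eqref{eq:log} hold on a fixed large cylinder
around the points considered, and that $\Theta\le C$. Then $u$ and $|\nabla u|$
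are bounded. By \eqref{eq:utime}, $u$ is H\"older continuous with uniform constants.

Let $z_i=(x_i,t_i)$ with $t_2\le t_1$, and put $d=|x_1-x_2|+|t_1-t_2|\le1$. If
$u(z_2)=0$, then $\nabla u(z_2)=0$ and
$|\nabla u(z_1)|\le C|u(z_1)-u(z_2)|$, which suffices. Otherwise $m=u(z_1)>0$.
Since $\Ic'=\Theta\le C$, \eqref{eq:uI} shows that $u\asymp m$ on
$\overline{B_2(x_1)}\times[t_1-cm^{p-1},t_1]$. So \eqref{eq:vdecay} applies at
$z_1$ with $\Tc\le Cm^{1-p}$ and $\tau=cm^{p-1}$. Since $\nabla\log u$ is also
bounded, there are $k\ge1$ and $\alpha_3>0$, depending only on $N,s,p$, such that
\[
 |\nabla\log u(z_1)-\nabla\log u(z_2)|\le C\min\{1,m^{-k}d^{\alpha_3}\}
 \le Cm^{-1}d^{\alpha_3/k}.
\]
Therefore $|\nabla u(z_1)-\nabla u(z_2)|\le Cd^{\alpha_3/k}+C|u(z_1)-u(z_2)|$.
This proves \eqref{eq:holder}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For (i), take $R=ct^{1/(sp)}$ in \eqref{eq:log}. For an ancient solution let
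$R\to\infty$. Then $u$ depends only on $t$, and the equation makes it constant.

In (ii), $u$ is Lipschitz in $x$ and $sp<p-1$. So $\Lp u$ is continuous and
\eqref{eq:main} holds pointwise. By \eqref{eq:log} and $u\ge0$,
\begin{align*}
 -\partial_t\log u(x,t)&=\int J_p\Bigl(1-\frac{u(x+h,t)}{u(x,t)}\Bigr)K\dd h\\
 &\le C\int\min\{1,|h|/R\}^{p-1}K\dd h\le CR^{-sp}.\qedhere
\end{align*}
\end{proof}

\section{The range of parameters and changes of sign}\label{sec:sharp}

Both examples are spatially periodic. Write $\{\cdot\}$ for the mean over a
period cell, and put
\[
 \mathcal E(w)=\Bigl\{\int_{\R^N}\frac{|w(x)-w(x+h)|^p}{|h|^{N+sp}}\dd h\Bigr\}.
\]

\begin{lemma}\label{lem:exist}
For every periodic Lipschitz function $u_0$ there is a periodic solution in
$\R^N\times(0,\infty)$ with $\min u_0\le u\le\max u_0$ and
$\mathcal E(u(\cdot,t))\le\mathcal E(u_0)$. The function $J_p(u)$ is continuous
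on $[0,\infty)$ with values in $L^1_\loc$, equals $J_p(u_0)$ at $t=0$, and has
constant mean.
\end{lemma}

\begin{proof}
We use the implicit scheme of \cite{AL}; see also \cite[Section 6]{HL}. For a
time step $\tau$, let $u_k$ minimize
$\frac\tau p\mathcal E(w)+\{\frac1p|w|^p-J_p(u_{k-1})w\}$ among periodic
functions. Then $J_p(u_k)-J_p(u_{k-1})+\tau\Lp u_k=0$. Testing with truncations
gives the pointwise bounds, and testing with $1$ preserves the mean. Testing with
$u_k-u_{k-1}$ gives $\mathcal E(u_k)\le\mathcal E(u_{k-1})$.

The functions $J_p(u_k)$ thus lie in a compact subset of $L^1$ of the cell. Their
time differences are bounded by $C\tau$ in $(W^{s,p})^*$. By the Arzel\`a--Ascoli
theorem, a subsequence of the interpolants converges in $L^1$ as $\tau\to0$,
locally uniformly in time. Along a further subsequence, the fluxes converge
almost everywhere and are bounded in $L^{p/(p-1)}$ of the kernel measure. They
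therefore converge weakly, and the limit is a weak solution. It is continuous for
$t>0$, because bounded weak solutions of \eqref{eq:main} are locally H\"older
continuous for all $s$ and $p$ \cite{Adi}. Boundedness and $L^1$-continuity give
continuity with values in $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(i) Let $\zeta=\cos(x_1/\eps)$ and $u_0=1+a\zeta$, with period $2\pi\eps$ in each
variable. Take $a=c_0\eps^{sp/(p-2)}$. We have
$\mathcal E(\zeta)\le C\eps^{-sp}$. By H\"older's inequality,
\[
 \Bigl|\frac{d}{dt}\{J_p(u)\zeta\}\Bigr|
 \le\mathcal E(u_0)^{(p-1)/p}\mathcal E(\zeta)^{1/p}
 \le Ca^{p-1}\eps^{-sp}=Cc_0^{p-2}a .
\]
Initially $\{J_p(u)\zeta\}\ge ca$. Fix $t_0>2^{sp}$ and take $c_0$ small. Then
$\osc u(\cdot,t_0)\ge ca$ for all small $\eps$, while $\frac12\le u\le\frac32$.

So the Lipschitz constant of $u(\cdot,t_0)$ on a period cell is at least
$ca/\eps$. If $sp<p-2$, this tends to infinity as $\eps\to0$, and \eqref{eq:log}
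fails. If $sp=p-2$, it is bounded below. A continuous gradient would vanish at a
maximum point in the same cell, whose diameter tends to zero. So
\eqref{eq:holder} fails.

(ii) Let $u_0$ change sign, with $\{J_p(u_0)\}>0$. Suppose that the corresponding
solution lies in $L^\infty_\loc((0,\infty);C^{0,\gamma})$, where
$\max\{1,sp\}<\gamma(p-1)\le p-1$. Then $\Lp u$ converges absolutely and is
continuous. Hence $w=J_p(u)$ is $C^1$ in $t$, with $w_t=-\Lp u$.

At a spatial minimum point of $w$ at which $w\le0$,
\begin{equation}\label{eq:push}
 w_t=2\int\frac{(u(y,t)-u(x,t))^{p-1}}{|x-y|^{N+sp}}\dd y
 \ge c\{u_+^{p-1}\}\ge c\{J_p(u_0)\}>0 .
\end{equation}
The minimum of $w$ is negative for small $t$. By \eqref{eq:push}, it reaches zero
at a finite time $t_0>0$. The set $S=\{x:u(x,t_0)=0\}$ is closed and nonempty. It
is not all of $\R^N$, since $\{w\}>0$.

Let $x_0\in S$. By \eqref{eq:push}, $w_t\ge c>0$ near $(x_0,t_0)$. The zero set of
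$w$ is therefore locally a continuous graph $t=\tau(x)$, and
\[
 c|\tau(x)-\tau(y)|\le|w(y,\tau(x))|=|u(y,\tau(x))-u(x,\tau(x))|^{p-1}
 \le C|x-y|^{\gamma(p-1)} .
\]
Since $\gamma(p-1)>1$, the function $\tau$ is constant near $x_0$. Hence $S$ is
open, which contradicts the connectedness of $\R^N$.
\end{proof}

\end{document}
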